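\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\psl}{\operatorname{PSL}(2,\C)}
\newcommand{\fix}{\operatorname{fix}}

\title{Octahedral developing without pinched octahedra:\\ diagrams of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Kim and Yoon expressed the holonomy and the cusp shape of a boundary parabolic representation in the segment variables of a knot diagram. Their formulas reach a representation only if none of its octahedra is pinched. We show that a link with an $n$-crossing diagram has a diagram with $O(n)$ crossings on which segment variables give all isolated non-abelian boundary parabolic representations at once. This order is optimal. With $O(n\log n)$ crossings they give a dense subset of every component of the variety of such representations. In particular, if a knot has finitely many of these representations up to conjugation, one diagram of linear size gives them all. Finiteness cannot be dropped: for the granny and square knots, and for infinitely many hyperbolic knots, every diagram misses a representation.
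\end{abstract}

\tableofcontents

\section{Introduction}

A knot diagram leads to representations into $\psl$ in two ways. Following Riley, one can solve the Wirtinger relations in parabolic matrices. Following Thurston, one can solve the gluing equations of the ideal octahedra placed at the crossings. Kim, Kim and Yoon \cite{KKY} connected the two. They cut each octahedron into four tetrahedra, wrote the gluing equations in variables attached to the segments of the diagram, and found formulas for the Wirtinger matrices and the cusp shape of any boundary parabolic solution \cite[Section 5]{KKY}. The same variables occur in the potential function of the Kashaev invariant, which gives the complex volume \cite{CKK}. The formulas were developed further in \cite{KKY2,McP}.

A representation is out of reach of these formulas as soon as one octahedron is \emph{pinched}, meaning that its top and bottom vertices develop to the same point. Let us call a diagram \emph{complete} if every non-abelian boundary parabolic representation is the holonomy of a solution in its segment variables. It is shown in \cite{KKY} that the usual diagrams of $T(2,N)$ and $J(N,-M)$ are complete, and that the usual diagram of $8_5$ misses one of twelve representations. Missing representations can be recovered from other systems of equations, such as those in region variables \cite{Cho1} or the refined Ptolemy varieties of \cite{GZ}. Here we keep the equations and ask whether a better diagram exists, and how large it has to be.

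Earlier work treats one representation at a time. The geometric representation has no pinched octahedron on a reduced alternating diagram of a hyperbolic knot (\cite{GMT}, \cite{SY}). McPhail-Snyder \cite{McP} conjectured that every hyperbolic knot has a diagram with this property, and Hang \cite{Hang} recently proved it. His argument applies to any one non-abelian boundary parabolic representation. It turns a braid word of length $m$ on $s$ strands, with $p$ pinched crossings, into a word for the same braid of length at most $m+(2s-2)p$. For general ideal triangulations there is a related existence theorem of Kalelkar, Schleimer and Segerman \cite{KSS}. However, a knot may have exponentially many representations in terms of its crossing number, and a move that repairs one of them may spoil another.

Our main result, Theorem \ref{thm:main}, is that all isolated representations can be repaired together at linear cost. \emph{There is an absolute constant $C$ such that a link with an $n$-crossing diagram has a diagram with at most $Cn$ crossings whose segment variables give every isolated non-abelian boundary parabolic representation.} So a knot $K$ with finitely many such representations has a complete diagram with at most $C\,c(K)$ crossings, where $c(K)$ is the crossing number. This is best possible up to the value of $C$. We also show that $O(n\log n)$ crossings suffice for a dense subset of every component of the variety of non-abelian boundary parabolic representations, and that $O(n\log r)$ crossings suffice for any $r\ge2$ prescribed ones. Unlike Hang's construction, ours does not preserve a braid structure.

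One might now expect every knot to have a complete diagram. This is false. In Theorem \ref{thm:no} we prove that \emph{the granny knot, the square knot, and certain hyperbolic knots of arbitrarily large volume have no complete diagram.} The hyperbolic examples also show that the dependence on $\log r$ is necessary.

The proof of the main theorem has two steps. We first make a single crossing that is pinched for none of the given representations, and then use it to repair all the other crossings. In both steps we push a finger out of the link and let it spell a random word in the Wirtinger generators. Fingers are described in Section \ref{sec:finger}. They are close in spirit to the snakes of \cite{KSS}, and the idea of repairing a crossing with a third strand, at the cost of four new crossings, appears in \cite{Hang}. The estimates on random words in Section \ref{sec:random} are elementary instances of the uniform estimates of Breuillard \cite{Br} and Becker--Breuillard \cite{BB}, from which we take the idea of choosing a suitable valuation. What keeps the cost linear is that the non-pinched crossings of an isolated representation form a connected set (Section \ref{sec:prelim}). This lets us apply the Lov\'asz local lemma in Section \ref{sec:main}. The counterexamples are in Section \ref{sec:examples}.

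Our constants are large and we do not optimize them. We do not know whether the factor $\log n$ is needed for non-isolated representations, nor whether some knot with infinitely many representations has a complete diagram.

\section{Preliminaries : colorings and pinched crossings}\label{sec:prelim}

Throughout, $L\subset S^3$ is an oriented link with group $G$. A \emph{diagram} of $L$ lies in $S^2$ and comes with an isotopy to $L$, so its Wirtinger generators are elements of $G$. As the octahedral decomposition requires, we assume that diagrams are connected and that each component of $L$ has an over-crossing and an under-crossing. This is automatic for non-trivial knots and for non-split links of several components, and it is preserved by all our moves. A \emph{segment} is an edge of the underlying $4$-valent graph and a \emph{region} is a face. All constants implied by $O(\cdot)$ are absolute.

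\subsection{Colorings}

A parabolic element $X\in\psl$ has exactly one fixed point $\fix X\in\CP$. Two parabolic elements commute if and only if their fixed points agree. A representation $\rho:G\to\psl$ is \emph{boundary parabolic} if it sends all meridians to parabolic elements. On a diagram $D$ it amounts to a \emph{coloring} of the segments by parabolic elements, subject to the Wirtinger relations: at a crossing the two over-segments have the same color $Y$, and the colors of the under-segments differ by conjugation by $Y^{\pm1}$, according to the sign of the crossing.

Let $R(L)$ be the quasi-affine variety of non-abelian boundary parabolic representations. We call $\rho\in R(L)$ \emph{isolated} if its conjugacy class is an irreducible component of $R(L)$. Every conjugacy class has dimension three, and is therefore closed in $R(L)$. So if there are finitely many classes, all representations are isolated.

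\begin{defn}
A crossing of $D$ is \emph{pinched} for $\rho$ if the colors of its over- and under-segments have the same fixed point. We write $S(\rho)$ for the set of crossings that are not pinched. We say that $D$ \emph{realizes} $\rho$ if no crossing is pinched.
\end{defn}

The condition does not depend on which under-segment is used. Since $D$ is connected, $S(\rho)$ is non-empty for $\rho\in R(L)$. The representations realized by $D$ form a Zariski open subset of $R(L)$.

\subsection{Segment variables}

The following criterion is known (see \cite{Cho2}, \cite{CY}, \cite[Corollary 25]{McP}). We recall why it holds.

\begin{prop}\label{prop:criterion}
A representation $\rho\in R(L)$ is conjugate to the holonomy of a boundary parabolic solution in the segment variables of $D$ if and only if $D$ realizes $\rho$.
\end{prop}

\begin{proof}
The ideal vertices of the four-term triangulation are the components of $L$ and two points $p^\pm$. Consider the $\rho$-equivariant maps from the lifted vertices to $\CP$. Such a map is forced on the lifts of $L$, and its values on one lift of $p^+$ and one lift of $p^-$ are arbitrary. The central edge of an octahedron has a lift whose ends go to the fixed points of the over- and under-colors. Every other edge joins $p^+$ to $p^-$, or one of them to $L$, so its ends have distinct images for a general choice of the two values. Hence a map with no degenerate edge exists if and only if no crossing is pinched. By \cite[Sections 2.4 and 2.5]{KKY}, such a map exists if and only if $\rho$ is the holonomy of a solution of the gluing equations. By \cite[Section 4.2]{KKY}, every such solution is given by segment variables.
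\end{proof}

Thus a diagram is complete exactly when it realizes all of $R(L)$. From now on we work only with colorings.

\subsection{The set of non-pinched crossings}

Fix a diagram $D$ with $n$ crossings. The locally closed sets $R_S=\{\rho\in R(L): S(\rho)=S\}$ partition $R(L)$. For each irreducible component $Z$ of $R(L)$ there is therefore one set $S(Z)$ such that $Z\cap R_{S(Z)}$ is open and dense in $Z$.

\begin{lem}\label{lem:count}
For a non-empty set $S$ of crossings, at most $64^{|S|}$ irreducible components $Z$ of $R(L)$ have $S(Z)=S$. In particular $R(L)$ has at most $65^n$ irreducible components.
\end{lem}

\begin{proof}
Each such $Z$ is the closure of an irreducible component of $R_S$, so we count the latter. Let $k=|S|$. Cutting both strands at each crossing of $S$ divides the link into $2k$ intervals and possibly some circles. For $\rho\in R_S$ the color is constant on each of these pieces, because the colors at a pinched crossing commute. Write it as $\pm(I+N)$, where $N\ne0$ is traceless and $\det N=0$.

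Consider the equivalence relation on pieces generated by meeting at a crossing outside $S$. The conditions at the crossings outside $S$ say exactly that the matrices $N$ within each class are proportional. Every class contains an interval, since $D$ is connected. So the matrix of a circle is an arbitrary non-zero multiple of that of a chosen interval, and $R_S\cong Y\times(\C^*)^j$ for some $j$, where $Y\subset\C^{6k}$ records the matrices of the intervals.

The closed conditions on $Y$ are $\det N=0$, the proportionalities, and the Wirtinger relations at $S$, which read $N=N'$ and $(I+N)N_1=N_2(I+N)$. All have degree at most two. By the B\'ezout inequality \cite{He}, a subset of $\C^m$ defined by any number of equations of degree at most two has at most $2^m$ irreducible components. Since $Y$ is open in such a set with $m=6k$, the first claim follows. Summing over $S$ gives the second.
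\end{proof}

Call two crossings \emph{adjacent} if they are corners of a common region.

\begin{lem}\label{lem:connected}
If $\rho$ is isolated, then $S(\rho)$ is connected under adjacency.
\end{lem}

\begin{proof}
The cell decomposition of $S^2$ dual to $D$ has a vertex in each region, an edge across each segment, and a face around each crossing. Let $Q$ be the union of the closed faces of the crossings in $S(\rho)$. If $S(\rho)$ is disconnected, so is $Q$. Then there is a simple closed curve $\gamma\subset S^2\setminus Q$, in general position with $D$, that has a crossing of $S(\rho)$ on each side.

Label each face outside $Q$ by the common fixed point of the colors at its crossing. Two such faces that share an edge have the same label. All faces incident to an edge or a vertex outside $Q$ are themselves outside $Q$. Hence the labels extend to a locally constant function on $S^2\setminus Q$. It follows that the colors of all segments met by $\gamma$ have the same fixed point, which we take to be $\infty$.

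Now bend along $\gamma$: conjugate all colors on one side by $z\mapsto z+t$. The colors on $\gamma$ do not change, so we get a curve $\rho_t\in R(L)$, $t\in\C$, with $\rho_0=\rho$. Each side of $\gamma$ has a color with a finite fixed point, and these two colors commute for exactly one $t$. So the $\rho_t$ are not all conjugate. On the other hand, an irreducible component containing this curve is invariant under conjugation and contains $\rho$. It therefore equals the conjugacy class of $\rho$, a contradiction.
\end{proof}

\section{Finger moves}\label{sec:finger}

\subsection{The finger along a tree}

Let $T\subset S^2$ be a finite embedded tree with one leaf, the \emph{root}, in the interior of a segment of $D$. Suppose that $T$ meets $D$ in finitely many other points, none of them a vertex of $T$, and each of one of the following kinds.
\begin{itemize}
\item At a \emph{simple point}, $T$ crosses a segment transversely. Each simple point is marked ``over'' or ``under''.
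\item At a \emph{twig}, $T$ passes through a crossing from one corner to the opposite corner. It then ends in a leaf without meeting $D$ again.
\end{itemize}
Lift $T$ to $S^3$ so that it passes over or under the link at the simple points, as marked, and between the two strands at each twig. A thin neighborhood of $T$ lifts to an embedded disc that meets the link only in a short boundary arc at the root. The \emph{finger move} along $T$ pushes this arc across the disc. It produces a new diagram of $L$, with two more crossings for each simple point and four more for each twig.

\begin{lem}\label{lem:finger}
A finger move has the following effect on a coloring.
\begin{itemize}
\item[(a)] Outside the thin neighborhood the colors are unchanged. At a point of $T\setminus D$ both sides of the finger have the same color. This color starts as that of the root segment, and is unchanged at branch points and at ``over'' points. At an ``under'' point on a segment of color $Y$ it is conjugated by $Y^{\pm1}$, with the sign given by the direction in which $T$ crosses the segment.
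\item[(b)] Suppose the finger arrives with color $X$ at a simple point on a segment of color $Y$. Each of the two new crossings is pinched if and only if $\fix X=\fix Y$.
\item[(c)] Suppose the finger arrives with color $X$ at a twig, through the corner between an over-segment of color $Y$ and an under-segment of color $Z$. Two of the four new crossings are pinched if and only if $\fix X=\fix Y$, and the other two if and only if $\fix X=\fix Z$. The old crossing is now pinched if and only if $X^{\epsilon}\fix Z=\fix Y$, where $\epsilon=\pm1$ depends only on orientations.
\end{itemize}
\end{lem}

\begin{proof}
Grow the finger from the root by Reidemeister moves near $T$. At each moment a growing tip is a single segment, and its further growth takes place in a disc outside which no color changes. This gives (a). A simple point is a second Reidemeister move, which gives (b).

At a twig, each side of the finger passes under the over-strand, arriving there with color $X$. This accounts for two crossings. One side passes over the under-strand before doing so, and the colors at that crossing are $X$ and $Z$. The other side passes over the under-strand afterwards, and the colors there are $X$ and $Z$ conjugated by the same element $Y^{\pm1}$. Finally, between the two sides of the finger the under-strand has color $X^{\epsilon}ZX^{-\epsilon}$, while the over-strand still has color $Y$.
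\end{proof}

\subsection{Combs and zigzags}

We use two kinds of trees. The first reaches every crossing.

\begin{lem}\label{lem:comb}
Let $D$ have $n$ crossings, and let $\sigma$ be a rooted arc with $m$ simple points and no twig. There is a tree, which we call a \emph{comb}, that meets $\sigma$ only at its free end, has $n+m+1$ simple points, and has one twig at each crossing of $D$. Without $\sigma$, there is an unrooted comb with $n+1$ simple points.
\end{lem}

\begin{proof}
The connected graph $D\cup\sigma$ has $n+m+2$ faces, all open discs. An arc does not separate $S^2$, so any two faces are joined by a chain of faces that are adjacent across pieces of $D$. Choose a spanning tree for this adjacency and draw it with one vertex in each face. Inside the faces, add disjoint arcs from these vertices to the free end of $\sigma$ and to one corner of each crossing. Prolong the latter arcs slightly through the crossings. The case without $\sigma$ is the same.
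\end{proof}

The second kind spells a word. Near a corner of a crossing, take a rectangle $[0,3]\times[0,1]$ that meets $D$ in $\{1,2\}\times[0,1]$, with one of these two arcs on the over-segment and one on the under-segment. Let $x,y\in G$ be their Wirtinger generators. A \emph{zigzag} consists of horizontal passes across the rectangle, at increasing heights and in alternating directions, joined into an embedded arc. Each pass has two simple points.

\begin{lem}\label{lem:zigzag}
Let $w$ be a word of length at most $m$ in $x^{\pm1},y^{\pm1}$. A zigzag with $2m$ passes can be marked so that, for every $\rho$, it conjugates the color of the finger by $\rho(w)$.
\end{lem}

\begin{proof}
Two consecutive passes cross each arc once in each direction. Marking exactly one of the four points ``under'' produces any one of the four letters, and marking none produces the identity. Read $w$ from right to left.
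\end{proof}

\subsection{Small regions}

\begin{lem}\label{lem:small}
If $L$ has a diagram with $n$ crossings, it has one with at most $5n$ crossings in which each crossing is adjacent to at most $44$ others.
\end{lem}

\begin{proof}
In each region, with sides $s_1,\dots,s_m$ in cyclic order, draw disjoint chords from $s_i$ to $s_{m+1-i}$ for $i\le m/2$. Choose all endpoints distinct. There are at most $2n$ chords, and each side of each segment receives at most one. The chords cut the regions into pieces. Each piece has at most two old corners, and is bounded by at most two chords and parts of at most four sides.

Make a finger move along each chord, rooted at one end and passing over the segment at the other end. This adds at most $4n$ crossings. The new regions are the bigons at the tips and one region for each piece. A piece gains one corner from each of its own chords, and two from each chord that meets its boundary from the other side. So every region has at most $2+2+8=12$ corners, and a crossing is adjacent to at most $4\cdot11$ others.
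\end{proof}

\section{Random words in two parabolic elements}\label{sec:random}

The group $\psl$ acts unitarily on $\ell^2(\CP)$, taken with the counting measure. For a random element $g$ with finitely many values, let $\E g$ be the averaged operator. Then
\begin{equation}\label{eq:norm}
\Pr(gp=q)=\langle(\E g)\delta_p,\delta_q\rangle\le\|\E g\|\qquad(p,q\in\CP),
\end{equation}
and $\E(gh)=\E g\,\E h$ when $g$ and $h$ are independent. Let $e_1,f_1,\dots,e_\ell,f_\ell$ be independent and uniform in $\{0,1\}$. We define two random words
\[
u_\ell=x^{e_1}y^{f_1}\cdots x^{e_\ell}y^{f_\ell},\qquad
w_\ell=u_\ell\,x^{-(e_1+\dots+e_\ell)}\,y^{-(f_1+\dots+f_\ell)},
\]
of lengths at most $2\ell$ and $4\ell$. Put
\[
\theta=(1-104^{-2})^{1/2}<1,\qquad \eta_\ell=(\ell+1)^2\theta^\ell .
\]

\begin{lem}\label{lem:gap}
If $x,y\in\psl$ are parabolic with distinct fixed points, then $\|\E u_\ell\|\le\theta^\ell$.
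\end{lem}

\begin{proof}
After conjugation, $x$ adds $1$ to $z$ and $y$ adds some $\Lambda\ne0$ to $1/z$. We first find a partition $\CP=A\sqcup B$ and integers $1\le i\le2$, $1\le j\le5$ such that
\begin{equation}\label{eq:pingpong}
x^iA\subset B,\qquad y^jB\ \text{ and }\ y^{-j}B\ \text{ are disjoint subsets of }A.
\end{equation}
Suppose $2\Lambda$ is an algebraic integer. Then one of its conjugates has modulus at least $1$. A field automorphism of $\C$ only permutes $\CP$, so we may assume $|\Lambda|\ge1/2$. Take $A=\{|z|<1\}$, $i=2$ and $j=5$. In the coordinate $1/z$, the sets $B$ and $y^{\pm5}B$ are the closed unit discs centered at $0$ and $\pm5\Lambda$. They are disjoint, so (\ref{eq:pingpong}) holds.

Otherwise $2\Lambda$ is not integral over $\Z$, so some valuation ring $\mathcal O$ of $\C$ does not contain it. Let $A$ be the maximal ideal of $\mathcal O$ and take $i=j=1$. In the coordinate $1/z$, the sets $B$ and $y^{\pm1}B$ are the distinct cosets $\mathcal O$ and $\pm\Lambda+\mathcal O$. Again (\ref{eq:pingpong}) holds.

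Let $\phi\in\ell^2(\CP)$ be a unit vector, and let $\delta=\max(\|x\phi-\phi\|,\|y\phi-\phi\|)$. Let $\nu$ be the probability measure $|\phi|^2$. By the Cauchy--Schwarz inequality, applying $x^{\pm1}$ or $y^{\pm1}$ to a set changes its measure by at most $\delta$. So (\ref{eq:pingpong}) gives
\[
\nu(A)\le\nu(B)+2\delta,\qquad 2\nu(B)\le\nu(A)+10\delta .
\]
Hence $\nu(B)\le12\delta$ and $\nu(A)\le14\delta$, and so $\delta\ge1/26$.

Write $M_g=(1+g)/2$, so that $\|M_g\psi\|^2=\|\psi\|^2-\|g\psi-\psi\|^2/4$. Let $\psi=M_y\phi$. If $\|y\phi-\phi\|\ge1/52$, then $\|\psi\|\le\theta$. If not, then $\|x\phi-\phi\|\ge1/26$ and $\|\psi-\phi\|<1/104$. In that case $\|x\psi-\psi\|\ge1/52$ and $\|M_x\psi\|\le\theta$. Thus $\|M_xM_y\|\le\theta$, and $\E u_\ell=(M_xM_y)^\ell$.
\end{proof}

\begin{lem}\label{lem:balanced}
Let $x,y$ be parabolic. If $\fix x=\fix y$, then $w_\ell=1$. Otherwise $\|\E w_\ell\|\le\eta_\ell$.
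\end{lem}

\begin{proof}
Both exponent sums of $w_\ell$ are zero, which gives the first claim. For the second, write $\E w_\ell=\sum_{0\le a,b\le\ell}U_{a,b}\,x^{-a}y^{-b}$, where $U_{a,b}$ is the part of $\E u_\ell$ that comes from words with exponent sums $a$ and $b$. The matrix entries of $U_{a,b}$ are non-negative and at most those of $\E u_\ell$. So $\|U_{a,b}\|\le\theta^\ell$.
\end{proof}

The last estimate is needed for the old crossing in Lemma \ref{lem:finger}(c).

\begin{lem}\label{lem:conj}
Let $x,y$ be as in Lemma \ref{lem:gap}, and let $V=V_2V_1$ be a product of two independent copies of $u_\ell$. For every parabolic $X$ and all $p,q\in\CP$,
\[
\Pr(VXV^{-1}p=q)\le2\theta^{\ell/2}.
\]
\end{lem}

\begin{proof}
Put $Y=V_1XV_1^{-1}$ and $(a,b)=(V_2^{-1}p,V_2^{-1}q)$, so the event is $Ya=b$. Let $(a',b')$ be an independent copy of $(a,b)$. Conditioning on $Y$ and using the Cauchy--Schwarz inequality, we get
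\[
\Pr(Ya=b)^2\le\Pr(Ya=b\text{ and }Ya'=b').
\]
By (\ref{eq:norm}) and Lemma \ref{lem:gap}, the probability that $a'\in\{a,b\}$ is at most $2\theta^\ell$.

Now fix $a,b,a',b'$ with $a'\notin\{a,b\}$. We claim that at most two parabolic elements send $a$ to $b$ and $a'$ to $b'$. We may assume $b\ne b'$. Choose coordinates in which $a$ and $a'$ are the first and second axes of $\C^2$, and represent $b,b'$ by vectors $\beta,\beta'$ with $\det(\beta,\beta')=1$. The lift of trace $2$ of such an element has columns $s\beta$ and $s^{-1}\beta'$, where $s\beta_1+s^{-1}\beta'_2=2$. Since $b\ne a'$ we have $\beta_1\ne0$, so there are at most two values of $s$.

Finally, $Y$ takes a given value $Y_0$ with probability at most $\Pr(V_1\fix X=\fix Y_0)\le\theta^\ell$. Altogether $\Pr(Ya=b)^2\le4\theta^\ell$.
\end{proof}

\section{Diagrams without pinched crossings}\label{sec:main}

Let $F\subset R(L)$ be a non-empty finite set. Call a crossing \emph{good} for $F$ if it is pinched for no member of $F$.

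\subsection{From one good crossing to all crossings}

A finger with a random color can repair every crossing by means of a comb. The difficulty is that the crossings made while the color is still being randomized may be pinched. We therefore randomize in two stages. The first stage protects the crossings of the second, and the second lets the comb repair those of the first.

\begin{prop}\label{prop:spread}
If a diagram $D$ of $L$ with $n$ crossings has a good crossing for $F$, then $L$ has a diagram with $O(n+\log|F|)$ crossings that realizes every member of $F$.
\end{prop}

\begin{proof}
Take a rectangle at a corner of the good crossing, with generators $x$ and $y$. Let $U,V_1,V_2$ be independent copies of the word $u_\ell$ in $x$ and $y$, and put $V=V_2V_1$.

First make a finger move along a zigzag with $4\ell$ passes, rooted on the arc of $x$ and spelling $U$. This gives a diagram $D_1$ with $n_1=n+16\ell$ crossings. From the tip of this finger, continue the zigzag by an arc $\sigma$ with $8\ell$ passes that spells $V$. Attach to $\sigma$ a comb $T$ for $D_1$, with all simple points marked ``over''. The plane curves involved are fixed in advance, and only the markings are random. The finger move on $D_1$ along $\sigma\cup T$ gives a diagram $D_2$ with
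\[
n_2=n_1+32\ell+2(n_1+16\ell+1)+4n_1=7n+176\ell+2
\]
crossings.

Fix $\rho\in F$, and identify words with their images under $\rho$. Since the crossing is good, $\fix x\ne\fix y$. We estimate the probability that a given crossing of $D_2$ is pinched, using Lemma \ref{lem:finger}.

Suppose the crossing comes from a simple point of $\sigma$. The color of the finger there has fixed point $V'U\fix x$, where $V'$ is determined by the markings of $\sigma$. The segment that it meets has color $x$ or $y$. Conditioning on the markings of $\sigma$, we see from (\ref{eq:norm}) and Lemma \ref{lem:gap} that the probability is at most $\theta^\ell$.

Every other crossing of $D_2$, including each old crossing of $D_1$, belongs to a simple point or a twig of $T$. Condition on the markings of the first zigzag. This fixes $D_1$, its coloring, and the element $X=UxU^{-1}$. The finger arrives at every simple point and twig of $T$ with color $VXV^{-1}$. So the crossing is pinched if and only if a condition of the form
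\[
V\fix X=q\qquad\text{or}\qquad VX^{\epsilon}V^{-1}p=q
\]
holds, where $p,q,\epsilon$ do not depend on $V$. By Lemmas \ref{lem:gap} and \ref{lem:conj}, the probability is at most $2\theta^{\ell/2}$.

Therefore $D_2$ fails to realize some member of $F$ with probability at most $2|F|\,n_2\,\theta^{\ell/2}$. This is less than $1$ for some $\ell=O(\log(2n|F|))$, and then $n_2=O(n+\log|F|)$.
\end{proof}

\subsection{Making one good crossing}

Let $D$ be any diagram of $L$ with $n$ crossings. Let $\gamma$ be the boundary of a thin neighborhood of an unrooted comb. It is a simple closed curve that meets $D$ in $6n+2$ points and cuts across a corner of every crossing. For each crossing, choose a thin rectangle around one such piece of $\gamma$.

Pick a point of $\gamma\cap D$ outside these rectangles, and let $x_0$ be the Wirtinger generator of its segment. Form an arc that is rooted at this point, runs once around $\gamma$, and ends just after crossing the same segment beside the root. In each rectangle, replace the single pass by a zigzag with $8\ell+1$ passes. Number the crossings in the order in which their rectangles are visited. In the $i$-th rectangle let the zigzag spell an independent copy $W_i$ of $w_\ell$, in the two generators of that rectangle. Mark all remaining simple points ``over''.

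The finger move along this arc gives a random diagram $D(\ell)$ with $13n+4+32\ell n$ crossings. Let $c_*$ be one of the two crossings at the last simple point.

\begin{lem}\label{lem:first}
Let $\rho\in R(L)$, and let $S(\rho)$ be its set of non-pinched crossings in $D$. The event that $c_*$ is pinched for $\rho$ depends only on the words $W_i$ with $i\in S(\rho)$. Its probability is at most $\eta_\ell^{|S(\rho)|}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:finger}, the event is that $\rho(W_n\cdots W_1)$ fixes the point $\fix\rho(x_0)$. By Lemma \ref{lem:balanced}, $\rho(W_i)=1$ for $i\notin S(\rho)$, and $\|\E\rho(W_i)\|\le\eta_\ell$ for $i\in S(\rho)$. Now apply (\ref{eq:norm}).
\end{proof}

We use the Lov\'asz local lemma in the following form \cite[Lemma 5.1.1]{AS}. Suppose that each of finitely many events $A_S$ is determined by a subset $S$ of a family of independent random variables. If there are numbers $0\le\xi_S<1$ with
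\[
\Pr(A_S)\le\xi_S\prod_{S'\ne S,\ S'\cap S\ne\emptyset}(1-\xi_{S'})\qquad\text{for all }S,
\]
then with positive probability none of the events occurs. Combining it with the results above, we obtain the main theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following properties. Let $L$ be a link that has a diagram with $n$ crossings.
\begin{itemize}
\item[(a)] $L$ has a diagram with at most $Cn$ crossings that realizes every isolated representation in $R(L)$.
\item[(b)] $L$ has a diagram with at most $Cn\log(2n)$ crossings that realizes a dense Zariski open subset of every irreducible component of $R(L)$.
\item[(c)] For any $r\ge2$ representations in $R(L)$, there is a diagram of $L$ with at most $Cn\log r$ crossings that realizes all of them.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:small}, after multiplying $n$ by at most $5$ we may assume that each crossing of the given diagram $D$ is adjacent to at most $\Delta=44$ others. Let $F$ contain one representation from each isolated conjugacy class. We may assume $F\ne\emptyset$. Put $\xi=1/(3\Delta^2)$, and fix $\ell$ so that $64\eta_\ell\le\xi/2$. This $\ell$ is an absolute constant.

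For each non-empty connected set $S$ of crossings of $D$, let $A_S$ be the event that $c_*$ is pinched for some $\rho\in F$ with $S(\rho)=S$. By Lemmas \ref{lem:count} and \ref{lem:first}, $A_S$ is determined by the words $W_i$ with $i\in S$, and
\[
\Pr(A_S)\le(64\eta_\ell)^{|S|}\le\xi^{|S|}\,2^{-|S|}.
\]
Set $\xi_S=\xi^{|S|}$. A connected set of size $k$ that contains a given crossing $c$ is traced out by a walk of length $2(k-1)$ from $c$. So there are at most $\Delta^{2k}$ such sets, and $\sum_{S'\ni c}\xi_{S'}\le\sum_{k\ge1}3^{-k}=1/2$. It follows that
\[
\prod_{S'\ne S,\ S'\cap S\ne\emptyset}(1-\xi_{S'})\ \ge\ \prod_{c\in S}\Big(1-\sum_{S'\ni c}\xi_{S'}\Big)\ \ge\ 2^{-|S|}.
\]
By the local lemma, the words can be chosen so that no $A_S$ occurs. By Lemma \ref{lem:connected}, $S(\rho)$ is connected for every $\rho\in F$, so $c_*$ is then good for $F$. The diagram $D(\ell)$ has $O(n)$ crossings, and $\log|F|\le n\log65$ by Lemma \ref{lem:count}. Proposition \ref{prop:spread} gives the required diagram.

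(b) Let $F$ contain one point of $Z\cap R_{S(Z)}$ for each irreducible component $Z$. Choose $\ell=O(\log(2n))$ with $64\eta_\ell\le1/(2n)$. By Lemmas \ref{lem:count} and \ref{lem:first}, the probability that $c_*$ is not good for $F$ is at most
\[
\sum_{k=1}^n\binom nk(64\eta_\ell)^k\le e^{1/2}-1<1.
\]
Again $|F|\le65^n$, so Proposition \ref{prop:spread} gives a diagram with $O(n\log(2n))$ crossings that realizes $F$. The set that it realizes is open and meets every component.

(c) Choose $\ell=O(\log r)$ with $\eta_\ell<1/r$. Since $S(\rho)$ is never empty, Lemma \ref{lem:first} shows that with positive probability $c_*$ is good for the given representations. Apply Proposition \ref{prop:spread}.
\end{proof}

\begin{cor}\label{cor:complete}
Let $K$ be a non-trivial knot with finitely many conjugacy classes of non-abelian boundary parabolic representations. Then $K$ has a complete diagram with at most $C\,c(K)$ crossings. On this diagram, the formulas of \cite[Section 5]{KKY} give the Wirtinger matrices and the cusp shape of every such representation.
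\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(a) to a minimal diagram, and use Proposition \ref{prop:criterion}.
\end{proof}

\begin{rmk}
The hypothesis of Corollary \ref{cor:complete} holds, for example, for every hyperbolic knot whose complement contains no closed essential surface \cite[Section 2.4]{BBRW}.
\end{rmk}

\begin{rmk}
The construction in (b) needs no knowledge of the representations. Both of its steps use only union bounds. After both values of $\ell$ are multiplied by a constant, randomly chosen markings succeed with probability at least $1/2$.
\end{rmk}

\section{Knots without a complete diagram}\label{sec:examples}

\subsection{Polynomial families}

Write $\tau_s$ for the translation $z\mapsto z+s$.

\begin{prop}\label{prop:family}
Let $K$ be a knot, and let $\rho:G\to\operatorname{PSL}(2,\C[t])$ send a meridian to $\tau_1$. Suppose that
\begin{itemize}
\item[(i)] the specializations of $\rho$ at the points $t\in\C$ are all non-abelian, and are not all conjugate;
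\item[(ii)] every element of $\rho(G)$ that fixes $\infty$ is a translation.
\end{itemize}
Then no diagram of $K$ is complete.
\end{prop}

\begin{proof}
Let $D$ be a diagram of $K$. The color of a segment is $g\tau_1g^{-1}$ with $g\in\rho(G)$. It acts by $u\mapsto u+\det(v,u)\,v$, where $v\in\C[t]^2$ is the first column of $g$, defined up to sign. We call $v$ the \emph{vector} of the segment. Its entries are coprime, and its \emph{degree} is the larger of their degrees. By (ii), segments with proportional vectors have the same color.

At a crossing $c$, let $v$ and $u$ be the vectors of an over-segment and an under-segment. If the polynomial $\det(v,u)$ vanishes at some $t\in\C$, then $c$ is pinched for that specialization, and we are done. So assume that $\det(v,u)$ is a non-zero constant at every crossing. By the Wirtinger relation, the vectors of all four segments at $c$ then lie in the plane $V_c=\C v+\C u$.

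No plane $V_c$ contains the vectors of all the segments of $D$. Indeed, a basis of $V_c$ with determinant $1$ would then conjugate $\rho$ to a representation independent of $t$, contrary to (i). In particular, the maximal degree $d$ of the vectors is positive.

Let $v$ be a vector of degree $d$, and let $c$ be a crossing at either end of its segment. Let $u$ be the vector of a segment of the other strand at $c$. If $u$ also has degree $d$, then the leading coefficients of $u$ and $v$ are parallel, because $\det(v,u)$ is constant. So, subtracting a multiple of $v$ if necessary and rescaling, we find $w\in V_c$ with
\begin{equation}\label{eq:partner}
\deg w<d,\qquad\det(v,w)=1.
\end{equation}
Two solutions of (\ref{eq:partner}) differ by a polynomial multiple of $v$ of degree less than $d$, so they are equal. Thus $w$ is determined by $v$, and $V_c=\C v+\C w$ at both ends of the segment.

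Fix one such pair $v,w$ and put $V=\C v+\C w$. Let $\Sigma$ be the set of segments whose vectors lie in $V\setminus\C w$. Such a vector has the form $\alpha v+\beta w$ with $\alpha\ne0$. It has degree $d$, and its solution of (\ref{eq:partner}) is $\alpha^{-1}w$. Hence $V_c=V$ at every crossing $c$ that meets $\Sigma$. Each segment at such a crossing either belongs to $\Sigma$ or has its vector in $\C w$. Segments of the second kind exist, since $D$ is connected and $\Sigma$ is not the set of all segments. They all have the same color $X$.

Now recolor every segment of $\Sigma$ by $X$, and set $t=0$. At a crossing that meets $\Sigma$, all four colors are equal. So the Wirtinger relation holds there, and the crossing is pinched. At the other crossings nothing has been recolored, so the relation holds and the crossing is not pinched. There is a crossing of this last kind at the end of any segment whose vector is outside $V$. We have thus found a non-abelian boundary parabolic representation that $D$ does not realize.
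\end{proof}

\subsection{Granny, square and hyperbolic knots}

The families we need are the usual bendings of a connected sum, which appear for the granny and square knots in \cite[Section 7.1]{KKY}. The degree computation below is the standard one behind Nagao's decomposition of $\operatorname{GL}(2,\C[t])$ \cite{Na}.

\begin{thm}\label{thm:no}
Let $J_1,J_2$ be two non-trivial torus knots, or two copies of one hyperbolic knot. Suppose that the group of a knot $K$ maps onto the group of $J_1\#J_2$, sending a meridian to a meridian. Then $K$ has no complete diagram. This applies to the granny knot, to the square knot, and to hyperbolic knots of arbitrarily large volume.
\end{thm}

\begin{proof}
The group of $J_i$ maps onto a non-abelian discrete group $\Gamma_i\subset\psl$, with a meridian going to $\tau_1$. For a hyperbolic knot we use the geometric representation, the same for both copies. For the $(p,q)$ torus knot we use the quotient by the center, realized as the $(p,q,\infty)$ triangle group so that the meridian generates the cusp subgroup. In both cases $\Gamma_1$ and $\Gamma_2$ have the same stabilizer $P$ of $\infty$, and $P$ consists of translations.

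The group of $J_1\#J_2$ is the amalgam of the two knot groups over the meridian. So it maps onto
\[
\Gamma=\langle\Gamma_1,\ \tau_t\Gamma_2\tau_t^{-1}\rangle\subset\operatorname{PSL}(2,\C[t]).
\]
Let $\rho:G\to\Gamma$ be the resulting epimorphism. We check the conditions of Proposition \ref{prop:family}.

The image of every specialization contains $\Gamma_1$, so it is non-abelian. If $X_i\in\Gamma_i$ are parabolic elements with finite fixed points, then $X_1$ and $\tau_tX_2\tau_t^{-1}$ commute for exactly one value of $t$. This gives (i).

Since $\tau_t$ commutes with $P$, an element of $\Gamma\setminus P$ is an alternating product of $k\ge1$ elements of $\Gamma_1\setminus P$ and $\tau_t(\Gamma_2\setminus P)\tau_t^{-1}$. Up to translations at its two ends, it has the form $g_1\tau_{\pm t}\,g_2\cdots\tau_{\pm t}\,g_k$, where each $g_j$ is a constant matrix with lower left entry $c_j\ne0$. The lower left entry of this product has leading term $\pm c_1\cdots c_k\,t^{k-1}$, so the element does not fix $\infty$. This gives (ii).

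The granny and square knots are sums of two trefoils. Finally, Silver and Whitten \cite{SW} proved that every knot group is a quotient of the groups of hyperbolic knots of arbitrarily large volume, by maps that send meridian to meridian.
\end{proof}

It follows that the dependence on $r$ in Theorem \ref{thm:main}(c) cannot be improved.

\begin{cor}
There are a hyperbolic knot $K$ and a constant $\kappa>0$ such that, for all large $r$, some set of at most $r$ representations in $R(K)$ is realized by no single diagram with at most $\kappa\log r$ crossings.
\end{cor}

\begin{proof}
Take a hyperbolic knot $K$ from Theorem \ref{thm:no}. The number of oriented diagrams with at most $N$ crossings, up to isotopy of $S^2$, is at most $b^N$ for an absolute constant $b$ \cite{Tu}. Up to conjugation, the group of each diagram of $K$ can be identified with $G$ in at most $|\operatorname{Out}(G)|$ ways, and this number is finite by Mostow--Prasad rigidity. For each diagram and identification, choose a representation that is not realized. The resulting set has at most $|\operatorname{Out}(G)|\,b^N$ elements, and no diagram with at most $N$ crossings realizes it.
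\end{proof}

\begin{rmk}
Finitely many diagrams together always realize $R(L)$. Indeed, the representations missed by a finite list of diagrams form a closed set that is invariant under conjugation. Applying Theorem \ref{thm:main}(c) to one point from each of its irreducible components gives a further diagram that lowers its dimension. So if $R(L)$ has dimension $d+3$, then $d+1$ diagrams suffice.
\end{rmk}

\end{document}
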